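\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.8cm]{geometry}

\newcommand{\eps}{\varepsilon}
\newcommand{\beps}{{\boldsymbol\varepsilon}}
\newcommand{\vx}{{\bf x}}
\newcommand{\vn}{{\bf n}}
\newcommand{\vm}{{\bf m}}
\newcommand{\ve}{{\bf e}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cD}{{\cal D}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cE}{{\cal E}}
\newcommand{\half}{\tfrac12}
\newcommand{\QED}{\hfill$\Box$\medskip}
\newenvironment{statement}[1]
 {\par\medskip\noindent{\bf #1:}\ \itshape}{\par\medskip}

\begin{document}

\begin{flushright}
Claude. Autonomous unpublished manuscript
\end{flushright}

\begin{center}
{\Large\bf Anyons, the Poisson kernel and the Calogero-Sutherland model}
\end{center}

\begin{abstract}
Carey and Langmann showed that a single operator on Fock space acts on
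every product of regularised anyon fields as the Calogero-Sutherland
(CS) Hamiltonian does, up to a remainder. We derive their theorem from
one elementary identity for functions on the circle, summed
telescopically over the anyons. The remainder is a sum of variances
with respect to the Poisson kernel, and we evaluate it in closed form.
It vanishes with the regularisation, but not always uniformly as was
originally stated. The construction of the CS eigenfunctions follows
for all particle numbers and positive couplings.
\end{abstract}

\section{Introduction}

The relation between the Calogero-Sutherland (CS) model \cite{Su} and a
free boson can be approached from two sides. On the algebraic side one
divides the wave functions by the ground state and rewrites the
Hamiltonian in terms of power sums. This produces an operator which is
cubic in boson oscillators \cite{St,MP,AMOS,Iso}. On the analytic side
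one constructs anyons as regularised vertex operators in a
representation of the loop group of ${\rm U}(1)$. One then asks for a
self-adjoint operator which acts on products of any number of anyons as
the CS Hamiltonian does. That such an operator exists is the main result
of Carey and Langmann \cite[Theorem 2]{CL}, and their solution of the CS
model \cite[Theorem 3]{CL} rests on it.

The present paper reduces this result to a computation with functions
on the circle. A product of anyons applied to the vacuum is a coherent
vector, so the Hamiltonian multiplies it by a cubic functional $h$ of
one function. We pass from this function to a trivial one in $N$ steps,
subtracting one Poisson kernel for each anyon. The change of $h$ in one
step takes three lines to compute, and the $N$ changes add up to the CS
Hamiltonian and the remainder.

The proof in \cite{CL} uses a generating function for $W$-charges, a
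deformed derivative, and a separate anticommutation relation for the
non-local part of the Hamiltonian. The work closest to ours is
Langmann's extension to the elliptic model \cite{L1}. It too combines a
commutator lemma for the cubic part with an anticommutator lemma for the
non-local part. Atai and Langmann \cite{AL} apply the relations of
\cite{CL} to analytically continued fields, regarded as quadratic forms;
see also \cite{BLL}. The shortest earlier argument known to us is the
algebraic one \cite[Section 2]{AMOS}. It consists of a conjugation by
the ground state, which relies on the three-body identity for the
cotangent, followed by the conversion to power sums. It gives the
relation only with the regularisation removed. The proof below needs
neither of these two steps and neither of the two operator lemmas, and
it gives the regularised relation directly.

Several of our ingredients are old. Evaluating a normal ordered operator
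on coherent vectors is standard. The functional $h$ is the periodic
Benjamin-Ono energy, and the functions on which we evaluate it resemble
the pole ansatz of \cite{CLP}, which was applied to the CS model in
\cite{AW,SAX}. The formula for the square of the Cauchy kernel in
Lemma~1 is the differential equation of the cotangent, also used in
\cite{CL}. The telescoping sum is a scalar counterpart of the Leibniz
rule for commutators. Our contribution is the reduction of the whole
theorem to Lemma~1, together with the evaluation and the estimates of
the remainder.

\section{Summary}

We fix a real $\nu\neq0$, put $\beta=\nu^2$, and work on a circle of
length $2\pi$. The regularised anyons $\phi_\eps(x)$, the anyon
Hamiltonian $\cH$, the charge shift $R$ and the vacuum $\Omega$ are
defined in Section~3. For $\vx\in\R^N$, $\eps_1,\dots,\eps_N>0$ and
$w\in\Z$ we write
\[
\Phi=\phi_{\eps_1}(x_1)\cdots\phi_{\eps_N}(x_N),\qquad
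\Psi=\Phi R^w\Omega,\qquad z_j=e^{-ix_j-\eps_j}.
\]
The regularised CS Hamiltonian is
\begin{equation}\label{CS}
H_{N,\beps}=-\sum_{j=1}^N\frac{\partial^2}{\partial x_j^2}
+\sum_{j<k}\frac{\beta(\beta-1)}
{2\sin^2\half(x_j-x_k+i\eps_j+i\eps_k)},
\end{equation}
and $H_N$ denotes the same expression with all $\eps_j=0$. We prove
(Theorem~1) that
\[
[\cH,\Phi]R^w\Omega=(H_{N,\beps}+C)\Psi
\]
as an identity in the Hilbert space, for all $N$, $w$, $\vx$ and
$\beps$. The remainder $C$ is explicit and non-singular, and it vanishes
as the $\eps_j$ tend to zero. This is Theorem~2 of \cite{CL}.

One clause of the original statement needs an amendment. There $C$ is
called a function which vanishes uniformly. Read literally this is
false, as we show after Theorem~1: $C$ contains creation operators, and
it can be large where three points collide. We prove that it vanishes
uniformly away from collisions. We also prove that the matrix elements
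of $C\Psi$ vanish in $L^1$ for all $\beta>0$, and uniformly on the whole
configuration space for $\beta\geq1$. With equal $\eps_j$ the latter
holds for $\beta>2/3$, and this threshold is sharp.

In Section~5 we deduce the construction of the CS eigenfunctions from
anyon correlation functions (Theorem~2, which is Theorem~3 of
\cite{CL}). No result of \cite{CL} is used in any of the proofs.

\section{Preliminaries}

\subsection{Notation}

For a smooth complex function $f(\zeta)=\sum_{n\in\Z}f_n\zeta^n$ on the
unit circle we write $\int f=f_0$ for its mean. For $|z|<1$ let
\[
\kappa_z(\zeta)=\half+\sum_{n\geq1}z^n\zeta^{-n},\qquad
\bar\kappa_z(\zeta)=\half+\sum_{n\geq1}\bar z^n\zeta^{n}.
\]
The sum of these two functions is the Poisson kernel,
\begin{equation}\label{poisson}
\kappa_z+\bar\kappa_z=\frac{(1-|z|^2)\,\zeta}{(\zeta-z)(1-\bar z\zeta)},
\end{equation}
and we denote the Poisson integral of $f$ by
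\[
f[z]=\int(\kappa_z+\bar\kappa_z)f
=f_0+\sum_{n\geq1}(f_nz^n+f_{-n}\bar z^n).
\]
Inner products are linear in the second argument.

\subsection{Fock space and anyons}

The Fock space $\cF$ carries operators $a_n$, $n\in\Z$, a unitary $R$
and a unit vector $\Omega$ with
\[
[a_m,a_n]=m\delta_{m+n,0},\quad a_n^*=a_{-n},\quad
[a_n,R]=\delta_{n,0}R,\quad a_n\Omega=0\ \ (n\geq0).
\]
We put $Q=a_0$, and $t_n=a_{-n}$ for $n\geq1$. The vectors
$t_{n_1}\cdots t_{n_r}R^q\Omega$ span a dense subspace $\cD_b$. Those of
charge $q$ and degree $n_1+\dots+n_r=d$ span a finite dimensional space
$\cF_{q,d}$, and $\cF$ is the orthogonal sum of these spaces. A vector
of charge $q$ is thus a formal power series in the commuting variables
$t_n$ times $R^q\Omega$, and $a_n$ acts on it as
$n\,\partial/\partial t_n$ for $n\geq1$.

For a sequence $s=(s_n)_{n\geq1}$ with $\|s\|^2=\sum|s_n|^2/n<\infty$,
the coherent vector
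\[
|q,s\rangle=\exp\Bigl(\sum_{n\geq1}\frac{s_nt_n}{n}\Bigr)R^q\Omega
\]
has squared norm $e^{\|s\|^2}$ and satisfies
$a_n|q,s\rangle=s_n|q,s\rangle$ for $n\geq1$. The exponential series
converges in norm, locally uniformly in $s$. Hence $|q,s\rangle$ is an
entire $\cF$-valued function of $s$. Its derivative in a direction $r$
is $(\sum r_nt_n/n)|q,s\rangle$, which therefore lies in $\cF$.

With $z=e^{-ix-\eps}$, the regularised anyon field is
\[
\phi_\eps(x)=e^{-i\beta Qx/2}Re^{-i\beta Qx/2}
\exp\Bigl(\nu\sum_{n\geq1}\frac{z^na_{-n}}{n}\Bigr)
\exp\Bigl(-\nu\sum_{n\geq1}\frac{\bar z^na_n}{n}\Bigr).
\]
The product of the last two factors is a multiple of a unitary Weyl
operator, and its usual action on coherent vectors gives
\[
\phi_\eps(x)|q,s\rangle=e^{-i\beta(q+\frac12)x}
\exp\Bigl(-\nu\sum_{n\geq1}\frac{\bar z^ns_n}{n}\Bigr)
\bigl|q+1,(s_n+\nu z^n)_{n\geq1}\bigr\rangle .
\]
Applying this $N$ times we obtain, with principal powers,
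\begin{equation}\label{Psi}
\Psi=\prod_{j=1}^Ne^{-i\beta(w+N-j+\frac12)x_j}
\prod_{j<k}(1-\bar z_jz_k)^\beta\,
\exp\Bigl(\nu\sum_{j=1}^N\sum_{n\geq1}\frac{t_nz_j^n}{n}\Bigr)
R^{w+N}\Omega .
\end{equation}
In particular $\Psi$ is a smooth $\cF$-valued function of $\vx$.

\subsection{The anyon Hamiltonian}

For a function $u$ on the circle let
\begin{equation}\label{h}
h(u)=\frac\nu3\int u^3-\frac{\nu^3}{12}\int u
+(1-\beta)\sum_{n\geq1}n\,u_nu_{-n}.
\end{equation}
The anyon Hamiltonian is the normal ordered value of $h$ on the boson
field $\rho(\zeta)=\nu Q+\sum_{n\neq0}a_{-n}\zeta^n$, that is,
\begin{equation}\label{cH}
\begin{split}
\cH={}&\nu\sum_{m,n\geq1}(a_{-m}a_{-n}a_{m+n}+a_{-m-n}a_ma_n)\\
&+\sum_{n\geq1}\bigl[(1-\beta)n+2\beta Q\bigr]a_{-n}a_n
+\beta^2\Bigl(\frac{Q^3}{3}-\frac{Q}{12}\Bigr).
\end{split}
\end{equation}
It acts on each $\cF_{q,d}$ as a Hermitian matrix, and we regard it as
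the self-adjoint direct sum of these matrices. A vector lies in its
domain exactly when its image, computed degree by degree, lies in $\cF$.
Since the annihilation operators stand on the right,
\begin{equation}\label{symbol}
\cH|q,s\rangle
=h\Bigl(\nu q+\sum_{n\geq1}(t_n\zeta^n+s_n\zeta^{-n})\Bigr)|q,s\rangle
\end{equation}
holds degree by degree. In particular
$\cH R^w\Omega=h(\nu w)R^w\Omega$.

\subsection*{Appendix A. Relation to the formulas of Carey and Langmann}

In \cite{CL} the circle has length $L$ and $a_n$ is called
$\hat\rho(2\pi n/L)$. To recover that setting, replace $x_j$ and
$\eps_j$ by $2\pi x_j/L$ and $2\pi\eps_j/L$, and multiply $\cH$,
$H_{N,\beps}$ and $C$ by $(2\pi/L)^2$. Our $\phi_\eps$ is their
$\phi^\nu_\eps$ with $\nu_0=\nu$, as in their Theorem~2.

Eq.~\eqref{cH} is their operator $\cH^{\nu,3}$, in the corrected form
given in \cite{AL}. The formulas of May 1998 contain misprints in the
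sign of $\sum na_{-n}a_n$ and in the terms involving $Q$. There is no
freedom in these terms: given $\cH\Omega=0$, they are fixed by the case
$N=1$ of the theorem in degrees $0$, $1$ and $2$.

\section{Second quantisation of the CS Hamiltonian}

\subsection{Motivation}

Suppose the boson field $\rho$ is inserted into the product
$\Phi R^w\Omega$. Its annihilation part sees the anyons on its right,
and its creation part sees those on its left. Moving it through one
anyon therefore trades a term $\nu\kappa_z$ for a term
$-\nu\bar\kappa_z$. This suggests that we compute the effect of such a
trade on $h$.

\subsection{One step}

\begin{statement}{Lemma 1}
Let $f$ be a smooth function on the circle, let $|z|<1$, and put
$A=\sum_{n\geq1}nf_nz^n$ and $B=\sum_{n\geq1}nf_{-n}\bar z^n$. Then
\[
h(f+\nu\kappa_z)-h(f-\nu\bar\kappa_z)
=\beta\,(f^2)[z]+\nu(A-B)+2\nu(1-\beta)B .
\]
\end{statement}

\noindent{\em Proof:} We have
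$\kappa_z^2=\frac14+\sum_{n\geq1}nz^n\zeta^{-n}$ and
$\int\kappa_z^3=\frac18=\frac14\int\kappa_z$, and likewise for
$\bar\kappa_z$. When we expand Eq.~\eqref{h} the terms without $f$
therefore cancel, leaving
\begin{align*}
h(f+\nu\kappa_z)-h(f)&=\phantom{-}\beta\int f^2\kappa_z
+\nu^3\bigl(\tfrac14f_0+A\bigr)+\nu(1-\beta)A,\\
h(f-\nu\bar\kappa_z)-h(f)&=-\beta\int f^2\bar\kappa_z
+\nu^3\bigl(\tfrac14f_0+B\bigr)-\nu(1-\beta)B .
\end{align*}
Subtract the second line from the first. \QED

\subsection{Products of anyons}

We call $\vx$ {\em regular} if the $x_j$ are distinct modulo $2\pi$, and
we put $\eps=\max_j\eps_j$.

\begin{statement}{Theorem 1}
{\rm(a)} For all $N\geq1$, $w\in\Z$, $\vx\in\R^N$ and
$\eps_1,\dots,\eps_N>0$, the vector $\Psi$ is in the domain of $\cH$ and
\begin{equation}\label{main}
[\cH,\Phi]R^w\Omega=(H_{N,\beps}+C)\Psi ,
\end{equation}
where
\begin{equation}\label{C}
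C=2\nu^3\sum_{j<k}\frac{1-|z_j|^2}{1-\bar z_jz_k}
\Biggl(\sum_{n\geq1}t_n\sum_{m=1}^nz_j^{n-m}z_k^m
-\nu\sum_{\ell<j}\frac{\bar z_\ell z_k}
{(1-\bar z_\ell z_j)(1-\bar z_\ell z_k)}\Biggr).
\end{equation}

\noindent{\rm(b)} The constant term of $C$ and the coefficient of each
$t_n$ are smooth on $\R^N$. Each of them is $O(\eps)$, uniformly on
compact sets of regular points. For $\xi\in\cD_b$ the function
$\langle\xi,C\Psi\rangle$ tends to zero as $\eps\downarrow0$, uniformly
on such sets and in $L^1([-\pi,\pi]^N)$. It tends to zero uniformly on
all of $\R^N$ if $N\leq2$, or if $\beta\geq1$, or if $\beta>2/3$ and the
$\eps_j$ are equal.
\end{statement}

\noindent{\em Proof of} (a): We first prove Eq.~\eqref{main} degree by
degree. Only finitely many $t_n$ occur in a given degree, so we may set
the others to zero and treat these as complex numbers. For
$j=1,\dots,N$ define the function
\[
F_j(\zeta)=\nu\bigl(w+N-j+\half\bigr)
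+\sum_{n\geq1}\Bigl(t_n-\nu\sum_{\ell<j}\bar z_\ell^n\Bigr)\zeta^n
+\nu\sum_{n\geq1}\sum_{k>j}z_k^n\zeta^{-n},
\]
and let $A_j,B_j$ be the numbers of Lemma~1 for $f=F_j$ and $z=z_j$.

By Eqs.~\eqref{Psi} and \eqref{symbol},
$\cH\Psi=h(F_1+\nu\kappa_{z_1})\Psi$. By inspection,
\[
F_j-\nu\bar\kappa_{z_j}=F_{j+1}+\nu\kappa_{z_{j+1}}\qquad(j<N).
\]
The last function $F_N-\nu\bar\kappa_{z_N}$ has mean $\nu w$ and no
negative modes, so $h$ takes on it the value $h(\nu w)$. This is the
eigenvalue of $\cH$ on $R^w\Omega$. Telescoping and Lemma~1 now give
\begin{equation}\label{tele}
[\cH,\Phi]R^w\Omega=\sum_{j=1}^N
\Bigl(\beta\,(F_j^2)[z_j]+\nu(A_j-B_j)+2\nu(1-\beta)B_j\Bigr)\Psi .
\end{equation}

Write $\partial_j=\partial/\partial x_j$. Since $i\partial_jz_j=z_j$ and
$i\partial_j\bar z_j=-\bar z_j$, the logarithmic derivative of
Eq.~\eqref{Psi} gives $i\partial_j\Psi=\nu F_j[z_j]\Psi$. The function
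$F_j$ does not depend on $x_j$, so
\[
-\partial_j^2\Psi=\Bigl(\beta\,F_j[z_j]^2+\nu(A_j-B_j)\Bigr)\Psi .
\]
Moreover
\begin{equation}\label{pot}
B_j=\nu\sum_{k>j}\sum_{n\geq1}n(\bar z_jz_k)^n
=-\sum_{k>j}\frac{\nu}{4\sin^2\half(x_j-x_k+i\eps_j+i\eps_k)},
\end{equation}
so the last terms in Eq.~\eqref{tele} add up to the potential in
Eq.~\eqref{CS}. This proves Eq.~\eqref{main} with
\begin{equation}\label{var}
C=\beta\sum_{j=1}^N\Bigl((F_j^2)[z_j]-F_j[z_j]^2\Bigr).
\end{equation}

To evaluate this, write $F_j=G+K$, where
$K=\nu\sum_{k>j}z_k/(\zeta-z_k)$ contains the negative modes and $G$ is
holomorphic in the disc. The Poisson integral is multiplicative on
functions without negative modes, and also on functions without positive
modes. Hence, by Eq.~\eqref{poisson} and Cauchy's formula,
\[
(F_j^2)[z_j]-F_j[z_j]^2=2\bigl((G-G(z_j))K\bigr)[z_j]
=2\nu\sum_{k>j}\frac{(1-|z_j|^2)\,z_k}{1-\bar z_jz_k}\,
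\frac{G(z_k)-G(z_j)}{z_k-z_j},
\]
where the last quotient is $G'(z_j)$ if $z_k=z_j$. Up to a constant,
$G=\sum_nt_n\zeta^n-\nu\sum_{\ell<j}(1-\bar z_\ell\zeta)^{-1}$, and
inserting this gives Eq.~\eqref{C}.

Finally, $\Psi$ is a multiple of a coherent vector and the coefficient
of $t_n$ in $C$ decays exponentially in $n$. By Section~3.2 the right
side of Eq.~\eqref{main} lies in $\cF$. Hence $\Psi$ is in the domain of
$\cH$, and the identity holds in $\cF$. \QED

Part (b) can be read off from Eq.~\eqref{C}. The estimates are written
out in Appendix~B.

\medskip\noindent{\em Remark:} Our remainder is the one which \cite{CL}
defines in operator form (see also \cite{L1}). Up to a misprinted factor
$(2\pi)^2$, the latter is obtained by replacing each $\phi_{\eps_j}(x_j)$
in turn by its normal ordered product with
$\beta((\rho^2)[z_j]-\rho[z_j]^2)$. Moving the oscillators to the two
ends of the product replaces the non-zero modes of $\rho$ by those of
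$F_j$. The zero mode drops out, and Eq.~\eqref{var} results.

\medskip\noindent{\em Remark:} The remainder is not a scalar function,
and it does not vanish uniformly in general. For $N=2$ the degree zero
component of $C\Psi$ vanishes, while neither that of $\Psi$ nor the
degree one component of $C\Psi$ does. So $C\Psi$ is not a multiple of
$\Psi$. For $N=3$, $x_1=x_2=x_3$ and $\eps_j=\eps$, the constant term of
$C$ is $-2\beta^2e^{-2\eps}(1-e^{-2\eps})^{-2}$, which diverges as
$\eps\downarrow0$. At the same point
\[
|\langle R^{w+3}\Omega,C\Psi\rangle|
=2\beta^2e^{-2\eps}(1-e^{-2\eps})^{3\beta-2}.
\]
The bound $\beta>2/3$ in Theorem~1(b) therefore cannot be improved.

\subsection*{Appendix B. Proof of Theorem 1(b)}

Let $\eps\leq1$ and $d_{jk}=|1-\bar z_jz_k|$. We have
\[
1-|z_j|^2\leq2\eps_j,\qquad
\max\bigl\{\half\eps_j,\ \half\eps_k,\ |\sin\half(x_j-x_k)|\bigr\}
\leq d_{jk}\leq2 .
\]
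This proves the claims about the coefficients of $C$. A vector
$\xi\in\cD_b$ sees only finitely many monomials in the $t_n$, and their
coefficients in the exponential in Eq.~\eqref{Psi} are bounded for
$|z_j|\leq1$. Hence
\[
|\langle\xi,C\Psi\rangle|\leq c\,\Bigl(\sum_{j<k}\eps_jd_{jk}^{\beta-1}
+\sum_{\ell<j<k}\eps_j\,(d_{jk}d_{\ell j}d_{\ell k})^{\beta-1}\Bigr)
\]
with $c$ independent of $\vx$ and $\beps$. This is $O(\eps)$ on compact
sets of regular points, and everywhere if $\beta\geq1$.

Now let $\beta<1$. Then $\eps_jd_{jk}^{\beta-1}\leq2\eps^\beta$, which
settles the first sum and the case $N\leq2$. In the second sum the
remaining factor $(d_{\ell j}d_{\ell k})^{\beta-1}$ is at most
$|\sin\half(x_\ell-x_j)\sin\half(x_\ell-x_k)|^{\beta-1}$, which is
integrable. The $L^1$ norm is therefore $O(\eps^\beta)$. If the $\eps_j$
are equal, the second sum is $O(\eps^{3\beta-2})$ everywhere. \QED

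\section{The CS Hamiltonian and its eigenfunctions}

We now check that Theorem~1 supports the application made in \cite{CL}.
The recursion below is taken from there, with the sign of the
interaction term as in \cite{L2}. The triangularity argument is of a
familiar kind; compare \cite{AMOS,CJ}. Throughout this section $w=0$.

\subsection{Anyon states}

For $n\in\Z$ the Fourier mode of the anyon field is defined on $\cD_b$
by
\[
\hat\phi(n)=\lim_{\eps\downarrow0}\int_{-\pi}^{\pi}\frac{dx}{2\pi}\,
e^{inx}e^{i\beta Qx/2}\phi_\eps(x)e^{i\beta Qx/2}.
\]
The limit exists because the integral maps $\cF_{q,d}$ to
$\cF_{q+1,d+n}$ by a matrix which is a polynomial in $e^{-\eps}$. For
$\vn\in\Z^N$ put $P_j=n_j+\beta(N-j+\half)$ and
$\cE(\vn)=\sum_jP_j^2$. Then
\begin{equation}\label{eta}
\eta(\vn):=\hat\phi(n_1)\cdots\hat\phi(n_N)\Omega
=\lim_{\eps\downarrow0}\int_{[-\pi,\pi]^N}\frac{d^Nx}{(2\pi)^N}\,
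e^{i\sum_jP_jx_j}\,\Psi ,
\end{equation}
and the integrand is periodic by Eq.~\eqref{Psi}.

Define $g_m$ by $\sum_mg_mz^m=\exp(\nu\sum_nt_nz^n/n)$, with $g_m=0$ for
$m<0$, and put $g_\vm=g_{m_1}\cdots g_{m_N}R^N\Omega$. For an array
$\mu=(\mu_{jk})_{j<k}$ of non-negative integers write
$\vn\oplus\mu=\vn+\sum_{j<k}\mu_{jk}(\ve_j-\ve_k)$, where the $\ve_j$
are the unit vectors. Let $E_{jk}$ be the array whose only non-zero
entry is a $1$ in position $jk$. Expanding Eq.~\eqref{Psi} gives
\begin{equation}\label{etag}
\eta(\vn)=\sum_\mu\ \prod_{j<k}(-1)^{\mu_{jk}}\binom{\beta}{\mu_{jk}}\
g_{\vn\oplus\mu}.
\end{equation}
Before the limit each term carries in addition a factor which tends to
$1$. Call $\sum_jjm_j$ the {\em height} of $\vm$. Passing from $\vn$ to
$\vn\oplus\mu$ lowers the height by $\sum(k-j)\mu_{jk}$, and $g_\vm=0$
at negative height. Hence this sum, and all sums over $\mu$ or $r$
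below, have finitely many non-zero terms, in a range independent of
$\beps$.

\begin{statement}{Proposition 1}
With $\gamma=2\beta(\beta-1)$,
\[
\cH\eta(\vn)=\cE(\vn)\eta(\vn)
-\gamma\sum_{j<k}\sum_{r\geq1}r\,\eta(\vn\oplus rE_{jk}).
\]
\end{statement}

\noindent{\em Proof:} Pair Eq.~\eqref{main} with $\xi\in\cD_b$, use
$\cH\Omega=0$, and integrate as in Eq.~\eqref{eta}. The derivatives give
the first term after integration by parts. The series in
Eq.~\eqref{pot} gives the second. The remainder drops out in the limit
by the $L^1$ statement of Theorem~1(b). \QED

\subsection{Eigenfunctions from anyon correlation functions}

Let $\vn$ be a partition, that is, $n_1\geq\dots\geq n_N\geq0$. Then
$P_1>\dots>P_N$, and for $\mu\neq0$
\[
b(\mu):=\cE(\vn\oplus\mu)-\cE(\vn)
=2\sum_{j<k}\mu_{jk}(P_j-P_k)+|\vn\oplus\mu-\vn|^2>0 .
\]
We can therefore define coefficients $\alpha(\mu)$ recursively by
\begin{equation}\label{rec}
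\alpha(0)=1,\qquad
\alpha(\mu)=\frac{\gamma}{b(\mu)}\sum_{j<k}\sum_{r=1}^{\mu_{jk}}
r\,\alpha(\mu-rE_{jk}).
\end{equation}

\begin{statement}{Theorem 2}
The vector $\Xi(\vn)=\sum_\mu\alpha(\mu)\eta(\vn\oplus\mu)\in\cD_b$ is an
eigenvector of $\cH$ with eigenvalue $\cE(\vn)$. It is the only such
eigenvector which differs from $\eta(\vn)$ by a combination of the
$\eta(\vn\oplus\mu)$ with $\mu\neq0$. The limit
$\psi_\vn(\vx)=\lim_{\eps\downarrow0}\langle\Xi(\vn),\Psi\rangle$ exists,
lies in $L^2([-\pi,\pi]^N)$, and satisfies
$H_N\psi_\vn=\cE(\vn)\psi_\vn$ at all regular points. Moreover
\begin{equation}\label{form}
\psi_\vn(\vx)=\prod_{j=1}^Ne^{-i\beta(N-j+\frac12)x_j}
\prod_{j<k}\bigl(1-e^{i(x_j-x_k)}\bigr)^\beta\,
S_\vn(e^{-ix_1},\dots,e^{-ix_N}),
\end{equation}
where the $S_\vn$ form a basis of the symmetric polynomials in $N$
variables.
\end{statement}

\noindent{\em Proof:} The eigenvalue equation for $\Xi(\vn)$ follows from
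Proposition~1 and Eq.~\eqref{rec}. On the span of the
$\eta(\vn\oplus\mu)$ with $\mu\neq0$, the operator $\cH$ is triangular
with respect to height, with diagonal entries larger than $\cE(\vn)$.
This gives uniqueness.

The exponential in Eq.~\eqref{Psi}, applied to $R^N\Omega$, equals
$\sum_\lambda m_\lambda(z_1,\dots,z_N)\,g_\lambda$. Here $\lambda$ runs
over the partitions with at most $N$ parts, and $m_\lambda$ is the
monomial symmetric polynomial. Hence the limit exists and has the form
\eqref{form}, with
\[
S_\vn=\sum_\lambda\langle\Xi(\vn),g_\lambda\rangle\,m_\lambda .
\]
It is bounded, and near a regular point the convergence holds with all
derivatives. Pairing Eq.~\eqref{main} with $\Xi(\vn)$ and using
Theorem~1(b) now gives $H_N\psi_\vn=\cE(\vn)\psi_\vn$.

It remains to show that the $S_\vn$ form a basis. Each $g_m$ with
$m\geq1$ is $\nu t_m/m$ plus a polynomial in $t_1,\dots,t_{m-1}$, so the
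$g_\lambda$ are linearly independent. Sorting $\vm$ into decreasing
order leaves $g_\vm$ unchanged and does not raise the height. By
Eq.~\eqref{etag}, $\Xi(\vn)$ is therefore $g_\vn$ plus a combination of
$g_\lambda$ of the same degree and smaller height. In particular it is
non-zero. In each degree the $\Xi(\vn)$ and the $g_\lambda$ are thus two
bases of one finite dimensional subspace of $\cF$, and so the matrix
$\langle\Xi(\vn),g_\lambda\rangle$ is invertible. \QED

\begin{thebibliography}{AMOS}

\bibitem[AL]{AL} F.~Atai and E.~Langmann, Deformed Calogero-Sutherland
model and fractional quantum Hall effect, J. Math. Phys. {\bf 58} (2017)
011902; arXiv:1603.06157.

\bibitem[AMOS]{AMOS} H.~Awata, Y.~Matsuo, S.~Odake and J.~Shiraishi,
Collective field theory, Calogero-Sutherland model and generalized
matrix models, Phys. Lett. B {\bf 347} (1995) 49--55; hep-th/9411053.

\bibitem[AW]{AW} A.~G.~Abanov and P.~B.~Wiegmann, Quantum hydrodynamics,
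the quantum Benjamin-Ono equation, and the Calogero model, Phys. Rev.
Lett. {\bf 95} (2005) 076402.

\bibitem[BLL]{BLL} B.~K.~Berntson, E.~Langmann and J.~Lenells, Conformal
field theory, solitons, and elliptic Calogero-Sutherland models,
arXiv:2302.11658.

\bibitem[CJ]{CJ} W.~Cai and N.~Jing, Applications of Laplace-Beltrami
operator for Jack polynomials, arXiv:1101.5544.

\bibitem[CL]{CL} A.~L.~Carey and E.~Langmann, Loop groups, anyons and
the Calogero-Sutherland model, Commun. Math. Phys. {\bf 201} (1999)
1--34; math-ph/9805010. We refer to the version of May 1998.

\bibitem[CLP]{CLP} H.~H.~Chen, Y.~C.~Lee and N.~R.~Pereira, Algebraic
internal wave solitons and the integrable Calogero-Moser-Sutherland
$N$-body problem, Phys. Fluids {\bf 22} (1979) 187--188.

\bibitem[I]{Iso} S.~Iso, Anyon basis of $c=1$ conformal field theory,
Nucl. Phys. B {\bf 443} (1995) 581; hep-th/9411051.

\bibitem[L1]{L1} E.~Langmann, Second quantization of the elliptic
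Calogero-Sutherland model, Commun. Math. Phys. {\bf 247} (2004)
321--351; math-ph/0102005.

\bibitem[L2]{L2} E.~Langmann, Conformal field theory and the solution of
the (quantum) elliptic Calogero-Sutherland system, math-ph/0411081.

\bibitem[MP]{MP} J.~A.~Minahan and A.~P.~Polychronakos, Density
correlation functions in Calogero-Sutherland models, hep-th/9404192.

\bibitem[SAX]{SAX} M.~Stone, I.~Anduaga and L.~Xing, The classical
hydrodynamics of the Calogero-Sutherland model, arXiv:0803.3735.

\bibitem[St]{St} R.~P.~Stanley, Some combinatorial properties of Jack
symmetric functions, Adv. Math. {\bf 77} (1989) 76--115.

\bibitem[Su]{Su} B.~Sutherland, Exact results for a quantum many-body
problem in one dimension.~II, Phys. Rev. A {\bf 5} (1972) 1372--1376.

\end{thebibliography}

\end{document}
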